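\documentclass{amsart}
\usepackage{amsmath, amssymb, amsfonts, url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Functions holomorphic along a thin Lipschitz pencil of holomorphic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Forelli theorem of Cho and Kim from $C^1$ pencils over an open set of directions to Lipschitz pencils over sets of directions that may have measure zero. A formal power series in $n$ variables converges if it converges along each disc of a Lipschitz pencil whose directions have Hausdorff dimension greater than $2n-4$. The dimension bound is optimal, and no weaker modulus of continuity can replace the Lipschitz condition. In contrast to the case of straight discs, a nonpluripolar set of directions does not suffice when $n\ge3$. It does suffice when $n=2$.
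\end{abstract}

\maketitle

\section{Introduction and main theorems}

Throughout, $n\ge2$, $\Delta$ is the open unit disc, and $B^n$ and $S^{2n-1}$ are the unit ball and sphere of $\CC^n$. For $F\subset S^{2n-1}$ put
$P_0(F):=\{\lambda u\colon \lambda\in\Delta,\ u\in F\}$, and let $[F]$ be the image of $F$ in $\CC\PP^{n-1}$. We write $f\in C^\infty(0)$ if for each $k$ the function $f$ is $C^k$ on some neighborhood of $0$. Our starting point is the following classical result \cite{Forelli}.

\begin{theorem}[Forelli]
A function $f\colon B^n\to\CC$ is holomorphic provided that $f\in C^\infty(0)$ and $\lambda\mapsto f(\lambda u)$ is holomorphic on $\Delta$ for all $u\in S^{2n-1}$.
\end{theorem}

Cho and Kim \cite[Theorem 1.3]{CK} replaced the straight discs by a $C^1$ pencil of curved discs over an open set of directions. We consider arbitrary sets of directions.

\begin{definition}[Pencil]
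A \emph{pencil over} $F\subset S^{2n-1}$ is a map $\varphi\colon P_0(F)\to\CC^n$ such that, for each $u\in F$, the disc $\gamma_u(\lambda):=\varphi(\lambda u)$ is holomorphic on $\Delta$, with $\gamma_u(0)=0$ and $\gamma_u'(0)=u$. It is a \emph{Lipschitz pencil} if $\varphi$ is Lipschitz. It is \emph{normal} if every $S\in\CC[[z_1,\dots,z_n]]$ for which all the series $S\circ\gamma_u\in\CC[[\lambda]]$, $u\in F$, have positive radii of convergence is convergent near $0$.
\end{definition}

Call $F$ \emph{nonsparse} if no nonzero polynomial in $z,\bar z$ vanishes on $P_0(F)$. This is automatic if $\dim_H[F]>2n-3$, where $\dim_H$ denotes Hausdorff dimension. A function $f$ has a \emph{formal Taylor series} $S_f\in\CC[[z,\bar z]]$ at $0$ if, for each $k$, it differs from the partial sum of $S_f$ of degree $k$ by $o(\|z\|^k)$. The series is \emph{of holomorphic type} if it does not involve $\bar z$.

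\begin{theorem}\label{main}
Let $\varphi$ be a Lipschitz pencil over a nonsparse set $F$ with $\dim_H[F]>2n-4$. Let $f$ be a function on a neighborhood of $0\in\CC^n$ such that
\begin{enumerate}
\item $f$ has a formal Taylor series $S_f$ at $0$, and
\item $f\circ\gamma_u$ is holomorphic near $0$ for every $u\in F$.
\end{enumerate}
Then $S_f$ is of holomorphic type and converges near $0$. Its sum $g$ satisfies $f\circ\gamma_u=g\circ\gamma_u$ near $0$ for every $u\in F$.
\end{theorem}

In particular, any set of directions of positive measure will do. The function $f$ need not be continuous away from $0$. Its values off the pencil can be altered by a flat function, which is why the conclusion is stated in terms of $g$. The substance of the theorem is the following nonlinear version of Lelong's theorem \cite{Lelong}.

\begin{theorem}\label{normal}
Every Lipschitz pencil over a set $F$ with $\dim_H[F]>2n-4$ is normal.
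\end{theorem}

Over an open set of directions, holomorphy spreads to the whole pencil.

\begin{theorem}\label{global}
Let $\varphi$ be a pencil over a nonempty open set $U$ that is locally bi-Lipschitz on $P_0(U)\setminus\{0\}$. Let $f$ be a function on a domain containing its image. If $f$ has a formal Taylor series at $0$ and $f\circ\gamma_u$ is holomorphic on $\Delta$ for all $u\in U$, then the conclusion of Theorem \ref{main} holds, and $f$ is holomorphic on the open set $\varphi(P_0(U)\setminus\{0\})$.
\end{theorem}

This contains the theorem of Cho and Kim. Indeed, their pencils are $C^1$ diffeomorphisms whose differential at $0$ is complex linear on an open set of lines, hence complex linear. So an affine change of coordinates gives our normalization.

In dimension two the admissible sets of directions can be described exactly, and no continuity of the pencil is needed.

\begin{theorem}\label{two}
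Let $F\subset S^3$. Every injective pencil over $F$ is normal if, and only if, $[F]$ is not contained in an $F_\sigma$ set of logarithmic capacity zero. In that case, if $F$ is also nonsparse, the conclusion of Theorem \ref{main} holds for every injective pencil over $F$.
\end{theorem}

The straight discs in a hyperplane show that $2n-4$ cannot be lowered in Theorem \ref{normal}. The next result gives obstructions that do not occur for straight discs.

\begin{theorem}\label{sharp}
In each of the following situations there are a pencil $\varphi$ over a compact nonsparse set $F$ and a function $f\in C^1(\CC^n)\cap C^\infty(0)$ such that every $f\circ\gamma_u$, $u\in F$, is holomorphic on $\Delta$, while $S_f$ is of holomorphic type and diverges.
\begin{enumerate}
\item $n\ge2$, $[F]$ has positive measure, and $\|\varphi(z)-\varphi(\zeta)\|\le C\omega(\|z-\zeta\|)$. Here $\omega$ is any prescribed increasing concave function with $\omega(0)=0$ and $\omega(t)/t\to\infty$ as $t\to0$.
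\item $n\ge3$, $[F]$ is nonpluripolar, $\dim_H[F]=2n-4$, and $\varphi$ is the restriction of a pencil over $S^{2n-1}$ that is a $C^1$ diffeomorphism onto its image.
\end{enumerate}
\end{theorem}

\section{Earlier work, structure of the paper, and remarks}

Curved discs entered Forelli's theorem with Chirka \cite{Chirka} for $n=2$ and with Joo, Kim and Schmalz \cite{JKS} for all $n$. In these papers and in \cite{CK}, the discs fill an open set. Cho and Kim show that $f$ is holomorphic on an open subpencil and then find a cone of straight discs inside it. A thin pencil need not contain any straight disc.

For straight discs, thin sets of directions are well understood. Following Zorn \cite{Zorn} and Ree \cite{Ree}, Lelong \cite{Lelong} characterized normality for $n=2$. In every dimension a nonpluripolar set of directions is sufficient \cite{LM,CK}. Cho \cite{Cho} deduced Forelli's theorem for straight discs over nonsparse nonpluripolar sets, and later treated integral curves of aligned diagonalizable vector fields; see \cite{ChoSurvey}. The extension to nonlinear discs that are transversal at the origin is left open in \cite[Section 1.3]{Cho} and at the end of \cite{ChoSurvey}. Theorems \ref{two} and \ref{sharp} show that the direct analogue holds for injective pencils in $\CC^2$ and fails in higher dimensions. Theorem \ref{main} is a substitute valid in all dimensions.

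Formal series along curves have also been studied by Fridman, Ma and Neelon \cite{FMN}, for special families depending holomorphically on a parameter, and by Sadullaev \cite{Sadullaev}, by means of the pluricomplex Green function. Ivashkovich \cite{Iv} proved a related nonlinear Levi theorem. We stress that our hypothesis concerns only the formal composition $S\circ\gamma_u$. If the homogeneous expansion of $S$ converged at the points of the discs, the Bernstein--Walsh inequality would apply directly. For curved discs these two hypotheses differ, as Theorem \ref{sharp} shows.

Our method is interpolation. After blowing up the origin, the discs become graphs $y=\psi_a(x)$. In Section \ref{sec:formal} we reduce normality to recovering a polynomial of degree $N$ from its values at the moving points $\psi_a(x)$, with weights of size $C^N$ that are \emph{holomorphic in $x$}. For $n=2$, Lagrange's formula does this. In Section \ref{sec:all} we construct such weights in all dimensions, building a formula of degree $N$ from formulas of much lower degree on small pieces of the set. The Lipschitz condition is what survives the rescaling of these pieces. Section \ref{sec:open} uses the same formulas to prove a Lipschitz version of Chirka's curvilinear Hartogs lemma \cite{Chirka}. Section \ref{sec:ex} contains the counterexamples.

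For $n\ge3$ we do not obtain a necessary and sufficient condition on $F$. Some sets of dimension at most $2n-4$ are admissible (Remark \ref{ree}), and we do not know whether positive Newtonian capacity of $[F]$ is enough.

\section{Formal power series along a pencil}\label{sec:formal}

Put $m=n-1$. On $\CC^m$ we use the norm $|y|=\max_j|y_j|$. Let $\cP_N$ be the space of holomorphic polynomials on $\CC^m$ of degree at most $N$, and let $\|p\|$ be the sum of the moduli of the coefficients of $p$. Then
\begin{equation}\label{translate}
\|p(b+\cdot)\|\le 3^N\|p\|\qquad(p\in\cP_N,\ |b|\le2).
\end{equation}

\subsection{Series of holomorphic type}
The argument for straight discs in \cite{CK,Cho} adapts to any pencil by looking at terms of lowest order.

\begin{proposition}\label{type}
Let $\varphi$ be a pencil over a nonsparse set $F$, and let $f$ satisfy (1) and (2) of Theorem \ref{main}. Then $S_f$ is of holomorphic type. If $\varphi$ is normal, the full conclusion of Theorem \ref{main} holds.
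\end{proposition}

\begin{proof}
Write $S_f=\sum T_{p,q}$, where $T_{p,q}$ is homogeneous of degree $p$ in $z$ and $q$ in $\bar z$. Suppose that some $T_{p,q}$ with $q\ge1$ is nonzero, and let $d$ be the least value of $p+q$ for such a term. For $p+q=d$ and $q\ge1$, the coefficient of $\lambda^p\bar\lambda^q$ in the expansion of $f\circ\gamma_u$ is $T_{p,q}(u)$. It vanishes because $f\circ\gamma_u$ is holomorphic. So these $T_{p,q}$ vanish on $P_0(F)$, a contradiction.

Now $S_f\circ\gamma_u$ is the Taylor series of the holomorphic germ $f\circ\gamma_u$, and the last assertion follows.
\end{proof}

\subsection{The discs as graphs}\label{sec:graphs}
Split $F$ into $n$ parts according to which coordinate of $u$ has the largest modulus. We work with one part, say the first, and put
\[
E:=\{(u_2/u_1,\dots,u_n/u_1)\colon u\in F,\ |u_1|=\max_j|u_j|\}\subset\{|a|\le1\}.
\]
For $a\in E$, the map $\Gamma_a(t):=\varphi(t,ta)=(t,ta)+O(t^2)$ is holomorphic for $|t|<1/\sqrt n$. Taking its first component as a parameter, we write this germ as
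\[
x\mapsto(x,x\psi_a(x)),\qquad \psi_a(0)=a.
\]
For $S\in\CC[[z]]$, convergence along the disc means convergence of
\[
f_a(x):=S(x,x\psi_a(x))\in\CC[[x]].
\]
By a \emph{dilation} we mean replacing $S(z)$, $\psi_a(x)$, $f_a(x)$ by $S(\varepsilon z)$, $\psi_a(\varepsilon x)$, $f_a(\varepsilon x)$.

\begin{definition}
An \emph{$\eta$-motion} of a set $E\subset\{|a|\le1\}$ is a family of holomorphic maps $\psi_a\colon\Delta\to\{|y|\le2\}$, $a\in E$, such that $\psi_a(0)=a$ and
\begin{equation}\label{motion}
|\psi_a(x)-\psi_b(x)-(a-b)|\le\eta|a-b|\qquad(a,b\in E,\ x\in\Delta).
\end{equation}
\end{definition}

\begin{lemma}\label{graphs}
Suppose that for some $\rho,L>0$ the maps $\Gamma_a$ are uniformly bounded on $\{|t|\le\rho\}$ and
\begin{equation}\label{lip}
\|\Gamma_a(t)-\Gamma_b(t)\|\le L|a-b|\qquad(a,b\in E,\ |t|\le\rho).
\end{equation}
Then for each $\eta>0$ a dilation turns $(\psi_a)$ into an $\eta$-motion, and this extends to an $\eta$-motion of $\overline E$.
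\end{lemma}

\begin{proof}
Let $\xi_a$ be the first component of $\Gamma_a$. By Cauchy's estimates, $|\xi_a'-1|\le\frac12$ on a disc $|t|\le\rho'<\rho$ independent of $a$. Hence $\xi_a$ has an inverse $t_a(x)$ for $|x|<\rho'/2$, and
\[
\tfrac12|t_a-t_b|\le|\xi_a(t_a)-\xi_a(t_b)|=|\xi_b(t_b)-\xi_a(t_b)|\le L|a-b|.
\]
Thus $x\psi_a(x)$ is bounded and Lipschitz in $a$, uniformly in $x$. By the maximum principle, so is $\psi_a(x)$. The Schwarz lemma bounds $|\psi_a(x)-a|$ by $C|x|$ and the left side of \eqref{motion} by $C|x||a-b|$. Now dilate, and extend in $a$ by uniform continuity.
\end{proof}

\subsection{Interpolation at moving nodes}

\begin{definition}
Let $\psi_a\colon\Delta\to\CC^m$, $a\in E$, be holomorphic. A \emph{formula of degree $N$} for this family consists of finitely many $a_i\in E$ and holomorphic maps $L_i\colon\Delta\to\cP_N$ such that
\[
p=\sum_i p(\psi_{a_i}(x))\,L_i(x)\qquad(p\in\cP_N,\ x\in\Delta).
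\]
Its \emph{cost} is $\sup_{x\in\Delta}\sum_i\|L_i(x)\|$.
\end{definition}

\begin{lemma}\label{converge}
Suppose that for each $N\ge1$ there is a formula of degree $N$ and cost at most $C^N$. If all the series $f_a$, $a\in E$, converge on $\Delta$ and are bounded there by a constant $M$, then $S$ is convergent.
\end{lemma}

\begin{proof}
Write $S(x,xy)=\sum_k S_k(y)x^k$, with $S_k\in\cP_k$. Apply the formula of degree $N$, for each $x$, to the polynomial $\sum_{k\le N}S_kx^k$. This gives
\[
\sum_{k\le N}S_kx^k=\sum_i f_{a_i}(x)L_i(x)+O(x^{N+1}).
\]
Cauchy's estimate for the coefficient of $x^N$ yields $\|S_N\|\le MC^N$. But $\|S_N\|$ is the sum of the moduli of the coefficients of $S$ of degree $N$.
\end{proof}

\subsection{Dimension two}

\begin{proof}[Proof of Theorem \ref{two}]
Necessity is Lelong's theorem \cite{Lelong} for the straight pencil. For sufficiency, let $S$ converge along an injective pencil. Let $E_k$ be the set of $a\in E$ for which, over $\{|x|<1/k\}$, the graph $(x,x\psi_a(x))$ is defined and lies in the corresponding disc, $f_a$ converges, and $|\psi_a|,|f_a|<k$. These sets exhaust $E$. So in one of the two charts some $\overline{E_k}$ has capacity $c>0$.

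For distinct $a,b\in E_k$, injectivity shows that $\log(2k/|\psi_a-\psi_b|)$ is positive and harmonic on $\{|x|<1/k\}$. Harnack's inequality gives the familiar estimate for holomorphic motions (cf.\ \cite{MSS}):
\[
|\psi_a(x)-\psi_b(x)|\ge(2k)^{-2}|a-b|^3\qquad(|x|\le1/(2k)).
\]
If $b_0,\dots,b_N$ are Fekete points of $\overline{E_k}$, then $\prod_{j\ne i}|b_i-b_j|$ is the maximum modulus on $\overline{E_k}$ of a monic polynomial of degree $N$. It is therefore at least $c^N$ \cite[Section 5.5]{Ransford}. Choose nearby points $a_i\in E_k$ for which these products are at least $(c/2)^N$. After a dilation by $1/(2k)$, the Lagrange polynomials
\[
L_i(x)(y)=\prod_{j\ne i}\frac{y-\psi_{a_j}(x)}{\psi_{a_i}(x)-\psi_{a_j}(x)}
\]
give a formula of cost at most $(N+1)(1+k)^N(2k)^{2N}(2/c)^{3N}$. Lemma \ref{converge} and Proposition \ref{type} finish the proof.
\end{proof}

\section{Lipschitz pencils in all dimensions}\label{sec:all}

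By a \emph{cube} we mean a half-open dyadic cube $Q\subset\RR^{2m}=\CC^m$ of side $\ell(Q)\le1$. The following is the main step of the paper.

\begin{theorem}\label{interp}
Let $2m-2<\beta\le2m$. There is $\eta=\eta(m,\beta)\in(0,\frac14]$ with the following property. Let $E\subset\{|a|\le1\}$ be a compact set carrying a probability measure $\mu$ with $\mu(Q)\le A\ell(Q)^\beta$ for all cubes $Q$. Then every $\eta$-motion of $E$ has, for every $N$, a formula of degree $N$ and cost at most $C^N$, where $C=C(m,\beta,A)\ge1$.
\end{theorem}

We first treat fixed nodes. This rests on a Remez-type inequality of a known kind (cf.\ \cite{BB}); we include a proof.

\begin{lemma}\label{static}
Let $\alpha>2m-2$. Let $\nu$ be a measure on $\{|y|\le2\}$, of mass between $\frac12$ and $1$, giving mass at most $c\,t^\alpha$ to every ball of radius $t$. Then for each $N\ge1$ there are finitely many $w_l\in\operatorname{supp}\nu$ and $M_l\in\cP_N$ such that
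\[
p=\sum_l p(w_l)M_l\quad(p\in\cP_N),\qquad \sum_l\|M_l\|\le C_0^N,
\]
where $C_0=C_0(m,\alpha,c)\ge1$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $m,\alpha,c$. Let $p\in\cP_N$ satisfy $\max_{|y|\le1}|p|=|p(y_0)|=1$, where $|y_0|\le1$. Let $B$ be the Euclidean ball of radius $\rho=4\sqrt m$ about $0$. By Bernstein's inequality, the superharmonic function $v=\log\rho-\frac1N\log|p|$ is nonnegative on $B$. The Riesz decomposition gives
\[
v(y)=v_1(y)+\int_{|\zeta|\le3}G(y,\zeta)\,d\kappa(\zeta),
\]
where $G\ge0$ is the Green function of $B$, $\kappa\ge0$, and $v_1\ge0$ is harmonic on $\{|y|<3\}$. Since $v(y_0)=\log\rho$, both $v_1(y_0)$ and $\kappa(\{|\zeta|\le3\})$ are bounded. By Harnack's inequality, $v_1$ is bounded on $\{|y|\le2\}$. Also $G(y,\zeta)\le C|y-\zeta|^{-\alpha'}$ for a fixed $\alpha'\in(2m-2,\alpha)$, so $\int G(y,\zeta)\,d\nu(y)$ is bounded. Therefore $\int v\,d\nu\le C$, and $v\le2C$ at some point of $\operatorname{supp}\nu$.

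Since $\dim\cP_N\le(m+1)^N$, Cauchy's estimates now give
\[
\|p\|\le C_1^N\max_{\operatorname{supp}\nu}|p|\qquad(p\in\cP_N).
\]
Take for the $w_l$ points of $\operatorname{supp}\nu$ maximizing the modulus of the Vandermonde determinant of $\cP_N$, and for the $M_l$ their Lagrange polynomials. Then $|M_l|\le1$ on $\operatorname{supp}\nu$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
We proceed in four steps.

\medskip
\textbf{Step 1. Good cubes.}
Put $\alpha=(\beta+2m-2)/2$ and $\tau=\beta-\alpha>0$. For a cube $Q$ let
\[
h(Q):=\log\frac{A\ell(Q)^\alpha}{\mu(Q)},
\]
with $h(Q)=\infty$ if $\mu(Q)=0$. The hypothesis on $\mu$ says that
\begin{equation}\label{size}
h(Q)\ge\tau\log(1/\ell(Q))\ge0.
\end{equation}
Call $Q$ \emph{good} if $\mu(Q)>0$ and $h(R)\ge h(Q)$ for all cubes $R\subset Q$. By \eqref{size}, $h$ attains a minimum over the subcubes of any cube of positive mass. So each such cube contains a good cube with no larger value of $h$.

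For each good $Q$ fix $a_Q\in E\cap Q$, and consider the rescaled family
\[
\psi^Q_a:=\frac{\psi_a-\psi_{a_Q}}{\ell(Q)},\qquad a\in E\cap Q.
\]
Since $|a-a_Q|\le\sqrt2\,\ell(Q)$ and $\eta\le\frac14$, condition \eqref{motion} gives
\begin{equation}\label{rescaled}
|\psi_a^Q(x)|\le2,\qquad|\psi^Q_a(x)-\psi^Q_a(0)|\le2\eta.
\end{equation}
Because $Q$ is good, the image of $\mu|_Q/\mu(Q)$ under $a\mapsto(a-a_Q)/\ell(Q)$ gives mass at most $c(m)t^\alpha$ to each ball of radius $t$. Let $C_0$ be the corresponding constant of Lemma \ref{static}.

Choose constants $K,\sigma,\eta,H$, in this order and depending only on $m$ and $\beta$, so that
\begin{equation}\label{constants}
\begin{gathered}
K\ge48\Big(\frac12+\frac6\tau\Big),\qquad \sigma=(12C_0)^{-K},\qquad \eta=\frac\sigma4,\\
H\ge48\log(2C_0),\qquad 4e^{-H/2}\le\sigma.
\end{gathered}
\end{equation}
Put $s(Q):=h(Q)+H$. We prove the following by induction on $N$.

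\medskip
\noindent\emph{Claim. For every good cube $Q$, the family $(\psi^Q_a)$ has a formula of degree $N$ and cost at most $e^{Ns(Q)/24}$.}
\medskip

For $N=0$ a single node suffices. Let $N\ge1$, let $Q$ be good, and put $s=s(Q)$ and $k=\lfloor N/K\rfloor$. Then $2k<N$ and $k+1>N/K$.

\medskip
\textbf{Step 2. Fixed nodes and small cubes near them.}
Choose a power $\delta$ of $\frac12$ with $s\le\log(1/\delta)\le2s$. Call a subcube of $Q$ of side $\delta\ell(Q)$ \emph{heavy} if its mass is at least $\frac12\delta^{2m}\mu(Q)$. The heavy cubes carry at least half the mass of $Q$. Apply Lemma \ref{static} to the rescaled image of the restriction of $\mu/\mu(Q)$ to their union. We obtain points $w_l$ and polynomials $M_l$.

Fix one of the points $w=w_l$. It lies in the closure of the rescaled image of a heavy cube $R'$. Choose a good cube $R\subset R'$ with $h(R)\le h(R')$. Since $2m-\alpha<2$,
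\[
s(R)\le s+\log2+(2m-\alpha)\log(1/\delta)\le6s.
\]
Put $r=\ell(R)/\ell(Q)$ and $b(x)=\psi^Q_{a_R}(x)$. Then $\psi^Q_a=b+r\psi^R_a$ for $a\in E\cap R$. By \eqref{size}, \eqref{rescaled} and \eqref{constants},
\begin{equation}\label{child}
e^{-6s/\tau}\le r\le e^{-s},\qquad |w-b(x)|\le2\delta+2\eta\le\sigma\quad(x\in\Delta).
\end{equation}
By induction, $(\psi_a^R)$ has a formula $(a_i,L_i)$ of degree $2k$ and cost
\[
\Lambda\le e^{2k\cdot6s/24}=e^{ks/2}.
\]

\medskip
\textbf{Step 3. Approximating $p(w)$ by values at moving nodes.}
Let $p\in\cP_N$ with $\|p\|\le1$, and let $x\in\Delta$. Expand $p(b(x)+y)=\sum_jp_j(y)$ into homogeneous parts. By \eqref{translate}, $\sum_j\|p_j\|\le3^N$. Form the polynomial
\[
q:=\sum_i p(\psi^Q_{a_i}(x))L_i(x)=\sum_i\sum_jr^jp_j(\psi^R_{a_i}(x))L_i(x).
\]
The formula reproduces the terms with $j\le2k$, and $|\psi_{a_i}^R|\le2$. Hence
\begin{equation}\label{tail}
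\Big\|q-\sum_{j\le2k}r^jp_j\Big\|\le3^N\Lambda(2r)^{2k+1}.
\end{equation}
Let $q_j$ be the homogeneous parts of $q$. We retain only those of degree at most $k$, and set
\[
T_w(x)p:=\sum_{j\le k}r^{-j}q_j(w-b(x)).
\]
Since $p(w)=\sum_jp_j(w-b(x))$, it follows from \eqref{child} and \eqref{tail} that
\[
|T_w(x)p-p(w)|\le3^N\big(\Lambda(4r)^{k+1}+\sigma^{k+1}\big).
\]
Here $\Lambda(4r)^{k+1}\le(4e^{-s/2})^{k+1}\le\sigma^{k+1}\le(12C_0)^{-N}$. Thus
\begin{equation}\label{error}
|T_w(x)p-p(w)|\le2(4C_0)^{-N}.
\end{equation}
By construction $T_w(x)p=\sum_ic_i(x)\,p(\psi^Q_{a_i}(x))$, where the functions $c_i$ are holomorphic on $\Delta$ and independent of $p$, and
\begin{equation}\label{weights}
\sum_i|c_i(x)|\le\Lambda r^{-k}\le e^{ks(1/2+6/\tau)}\le e^{Ns/48}.
\end{equation}

\medskip
\textbf{Step 4. Removing the error.}
Carry out Step 3 for each $w_l$, and denote the nodes and weights by $a_{l,i}$ and $c_{l,i}$. Define an operator on $\cP_N$ by
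\[
T(x)p:=\sum_l\big(T_{w_l}(x)p\big)M_l.
\]
It is holomorphic in $x$. By \eqref{error} and Lemma \ref{static},
$\|T(x)-\mathrm{Id}\|\le2\cdot4^{-N}\le\frac12$. So $T(x)^{-1}$ is holomorphic on all of $\Delta$ and has norm at most $2$. We obtain the exact formula
\[
p=\sum_{l,i}p(\psi^Q_{a_{l,i}}(x))\,c_{l,i}(x)\,T(x)^{-1}M_l.
\]
By \eqref{weights} and \eqref{constants}, its cost is at most $2C_0^Ne^{Ns/48}\le e^{Ns/24}$. This proves the Claim.

Finally, some cube of side $1$ has mass at least $3^{-2m}$. So there is a good cube $Q$ with $h(Q)\le\log(3^{2m}A)$, and \eqref{size} bounds $\ell(Q)$ from below. The substitution $y\mapsto(y-\psi_{a_Q}(x))/\ell(Q)$ converts a formula for $(\psi_a^Q)$ into one for $(\psi_a)$, and multiplies the cost by at most $(3/\ell(Q))^N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{normal} and \ref{main}]
Let $S$ converge along the pencil. Choose the chart in Section \ref{sec:graphs} so that $\dim_HE>2m-2$. By Lemma \ref{graphs} we may assume that $(\psi_a)$ is a $1$-motion of $\overline E$. The coefficients $f_{a,j}$ of $f_a$ depend continuously on $a\in\overline E$. So the sets
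\[
E_M:=\{a\in\overline E\colon |f_{a,j}|\le M^{j+1}\text{ for all }j\},\qquad M=1,2,\dots,
\]
are compact, and they cover $E$. Hence $\dim_HE_M>\beta>2m-2$ for some $M$ and $\beta$. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, $E_M$ carries a measure as in Theorem \ref{interp}. After a further dilation, $(\psi_a)$ is an $\eta(m,\beta)$-motion and $|f_a|\le2M$ on $\Delta$ for $a\in E_M$. Theorem \ref{interp} and Lemma \ref{converge} show that $S$ converges. Theorem \ref{main} now follows from Proposition \ref{type}.
\end{proof}

\begin{remark}\label{ree}
The same induction extends Ree's theorem \cite{Ree}: a Lipschitz pencil is normal if $[F]$ contains a nonempty open subset of $\RR\PP^{n-1}$. By Baire's theorem, some $E_M$ then contains a dyadic cube of $\RR^m$. Use all its real dyadic subcubes as good cubes, with $s(Q)=H$ and $\tau=1$. The conclusion of Lemma \ref{static} holds for a real unit cube by the Bernstein--Walsh inequality. In Step 2 take $r=\delta$; then \eqref{child} holds, and Steps 3 and 4 prove the Claim as before.
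\end{remark}

\section{Case of an open pencil---Proof of Theorem \ref{global}}\label{sec:open}

In the following version of Hartogs' lemma, $f$ is not assumed to be locally bounded.

\begin{proposition}\label{hartogs}
Let $D\subset\CC^m$ be open, and let $\psi_a\colon\Delta\to\CC^m$, $a\in D$, be holomorphic maps with
\begin{equation}\label{bilip}
L^{-1}|a-b|\le|\psi_a(x)-\psi_b(x)|\le L|a-b|.
\end{equation}
Let $f$ be a function on the union of their graphs such that each $f_a(x):=f(x,\psi_a(x))$ is holomorphic. If $f$ is holomorphic near one point of a graph, then it is holomorphic near every point of that graph.
\end{proposition}

\begin{proof}
By invariance of domain, the graphs over any open set of parameters fill an open set. Let $\eta=\eta(m,2m)$ and $c=\eta/(2L^2)$. Suppose that $f$ is holomorphic near $(x_0,\psi_{a_0}(x_0))$. It suffices to show that it is holomorphic near $(x,\psi_{a_0}(x))$ whenever $|x-x_0|<c(1-|x_0|)/2$.

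Replace $y$ by $y-\psi_{a_0}(x)$, and relabel the graphs by their values at $x_0$. The new family is $L^2$-Lipschitz in $a$. By the Schwarz lemma, it satisfies \eqref{motion} on the disc $|x-x_0|<c(1-|x_0|)$. Rescale this disc to $\Delta$. Now $\psi_a(0)=a$, $\psi_0\equiv0$, and each $f_a$ is bounded on $\Delta$. Moreover, $f$ is holomorphic and bounded by some $M'$ near $\{|x|\le\rho,\ |y|\le\rho\}$, for some $\rho<\frac12$.

Let $C=C(m,2m,1)$ be the constant of Theorem \ref{interp}, and put $\theta=\log2/\log(1/\rho)$. Choose $R\ge4$ with $C(2/R)^\theta<1$. Multiplying both $y$ and $a$ by $R/\rho$ preserves \eqref{motion}. So we may assume that $(\psi_a)_{|a|\le1}$ is an $\eta$-motion, and that $f$ is holomorphic and bounded by $M'$ on $\{|x|\le\rho,\ |y|\le R\}$.

The sets $\{|a|\le1\colon\sup_\Delta|f_a|\le M\}$ are compact by Vitali's theorem, and they exhaust the unit polydisc. Fix one with Lebesgue measure at least $1$. Its normalized Lebesgue measure satisfies the hypothesis of Theorem \ref{interp} with $\beta=2m$ and $A=1$. Using the resulting formula of degree $N$, put
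\[
G_N(x,y):=\sum_if_{a_i}(x)\,L_i(x)(y).
\]
This function is holomorphic, and $|G_N|\le MC^N$ for $x\in\Delta$, $|y|\le1$.

For $|x|\le\rho$, the function $f(x,\cdot)$ differs from its Taylor polynomial of degree $N$ by at most $M'(2/R)^N$ on $\{|y|\le2\}$. The formula reproduces that polynomial, so
\[
|G_N-f|\le2M'(2C/R)^N\qquad(|x|\le\rho,\ |y|\le1).
\]
The three circles theorem in $x$ gives
\[
|G_{N+1}-G_N|\le\mathrm{const}\cdot\big(C(2/R)^\theta\big)^N\qquad(|x|\le\tfrac12,\ |y|\le1).
\]
Hence $G_N$ converges to a holomorphic function $G$ on $\{|x|<\frac12,\ |y|<1\}$, and $G=f$ where $|x|<\rho$. By the identity theorem, $G(x,\psi_a(x))=f_a(x)$ for $|x|<\frac12$ and $|a|<\frac12$. These graphs fill a neighborhood of $\{|x|<\frac12\}\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Take a small closed ball $E$ of parameters $a$ whose directions lie in $[U]$. For small $\rho$, the map $\varphi$ is Lipschitz on the compact set $\{(t,ta)\colon|t|=\rho,\ a\in E\}$. The maximum principle gives the hypotheses of Lemma \ref{graphs}, which are all that the proof of Theorem \ref{normal} uses. So the pencil is normal, and Proposition \ref{type} provides $g$.

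Fix $u_0\in U$. For $u$ in a neighborhood $V$ of $u_0$, the discs $\gamma_u$ are uniformly bounded on $\{|\lambda|\le\frac12\}$. By the Schwarz lemma and the identity theorem, $f=g$ on $\varphi(\{\lambda u\colon0<|\lambda|<r,\ u\in V\})$ for some $r>0$. This set is open by invariance of domain. Thus the open set
\[
W:=\{\lambda\in\Delta\setminus\{0\}\colon f\text{ is holomorphic near }\gamma_{u_0}(\lambda)\}
\]
is nonempty.

Let $\lambda_0\in\Delta\setminus\{0\}$. After permuting coordinates, write $\lambda_0u_0=(t_0,t_0a_0)$. Near $(t_0,a_0)$, the map $(t,a)\mapsto\Gamma_a(t)$ is bi-Lipschitz and holomorphic in $t$. In particular $\Gamma_{a_0}'(t_0)\ne0$. Choose affine coordinates $(x,y)$ centered at $\Gamma_{a_0}(t_0)$ such that the $x$-component of this derivative is $1$. As in Lemma \ref{graphs}, for $a$ near $a_0$ we can write $\Gamma_a(t_a(x))=(x,\psi_a(x))$ over a common disc, with $t_a(x)$ Lipschitz in $a$. The bi-Lipschitz property gives \eqref{bilip}. By Proposition \ref{hartogs}, $\lambda_0\in W$ whenever $\lambda_0\in\overline W$. Therefore $W=\Delta\setminus\{0\}$.
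\end{proof}

\section{Counterexamples---Proof of Theorem \ref{sharp}}\label{sec:ex}

Both examples have the form
\begin{equation}\label{form}
\varphi(x,xa)=(x,x\psi_a(x)),\qquad a\in E,
\end{equation}
where $E\subset\CC^m$ is compact, $F=\{(1,a)/\|(1,a)\|\colon a\in E\}$, and the $\psi_a$ are uniformly bounded holomorphic maps on $\Delta$ with $\psi_a(0)=a$. Put $x_j=2^{-j}$ for $j\ge1$. We arrange that the discs cross each hyperplane $z_1=x_j$ inside a proper algebraic subset. A function can then have a pole along the hyperplane and still be holomorphic along every disc.

\begin{lemma}\label{gates}
Suppose that for each $j$ there is a polynomial $P_j\ne0$ with $P_j(\psi_a(x_j))=0$ for all $a\in E$. Then some $f\in C^1(\CC^n)\cap C^\infty(0)$ is holomorphic along all discs of \eqref{form} and has a divergent Taylor series of holomorphic type.
\end{lemma}

\begin{proof}
Given an integer $N_j>\deg P_j$, define the homogeneous polynomial
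\[
p_j(z):=c_j\,z_1^{N_j}P_j(z_2/z_1,\dots,z_n/z_1).
\]
The functions $P_j(\psi_a(x))/(x-x_j)$ are bounded uniformly in $a$ and $x$, by the maximum principle. So we can choose $c_j>0$ with $|p_j|\le|z_1-x_j|$ on all the discs.

Fix $\chi\in C_c^\infty(\CC)$ equal to $1$ on $\overline\Delta$. The function $(v,w)\mapsto\chi(v/w)v^{j+2}/w$, taken to be $0$ for $w=0$, is smooth on $\CC^2\setminus\{0\}$ and homogeneous of degree $j+1$. It is therefore of class $C^j$, and so is
\[
g_j(z):=\chi\Big(\frac{p_j(z)}{z_1-x_j}\Big)\frac{p_j(z)^{j+2}}{z_1-x_j}.
\]
The cutoff equals $1$ near the origin, and on the discs wherever $z_1\ne x_j$. So $g_j$ is holomorphic near $0$ and along every disc. Choose $\varepsilon_j>0$ so that the $C^j$ norm of $\varepsilon_jg_j$ on $\{\|z\|\le j\}$ is at most $2^{-j}$. Then $f=\sum\varepsilon_jg_j$ lies in $C^1(\CC^n)\cap C^\infty(0)$ and is holomorphic along the discs. Its Taylor series is the sum of those of its terms.

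It remains to choose the $N_j$, which we do inductively. Near $0$, the $j$-th partial sum is a rational function with a pole along $z_1=x_j$. Its Taylor series cannot converge on the polydisc of radius $3x_j$. So for some multi-index $I_j$ with $|I_j|\ge j$, its coefficient of $z^{I_j}$ has modulus at least $(3x_j)^{-|I_j|}$. Take $N_{j+1}>\max(N_j,|I_j|,\deg P_{j+1})$. The later terms then leave this coefficient unchanged, and $S_f$ diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
The construction resembles the Venetian blind construction of geometric measure theory. Start with the square $K_0=[0,1]^2\subset\CC$ and $H_0(x,w)=w$. Suppose that $K_{j-1}$ is compact, and that $H_{j-1}(x,w)$ is a polynomial in $x$ and Lipschitz in $w\in K_{j-1}$, uniformly for $|x|\le2$.

Divide $K_0$ into closed squares of a small side $\delta$, and shrink each about its center by the factor $1-2^{-j-2}$. Let $K_j$ be the part of $K_{j-1}$ in the shrunken squares. The area lost is at most $2^{-j-1}$. Let $\pi\colon K_j\to K_j$ send all points lying in the same square to one of them. Then $|\pi(w)-w|\le2\delta$, and $\pi$ is $(1+2^{j+4})$-Lipschitz. Take a polynomial $e_j$ that vanishes at $0,x_1,\dots,x_{j-1}$ and equals $1$ at $x_j$. On $K_j$ put
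\[
H_j=H_{j-1}+D_j,\qquad D_j(x,w)=e_j(x)\big(H_{j-1}(x_j,\pi(w))-H_{j-1}(x_j,w)\big).
\]
There is $\Lambda_j$, independent of $\delta$, such that for $|x|\le2$ the function $D_j(x,\cdot)$ is $\Lambda_j$-Lipschitz and bounded by $\Lambda_j\delta$. Since $\omega(t)/t\to\infty$, we can choose $\delta$ so that $|D_j|\le2^{-j}$ and
\[
|D_j(x,w)-D_j(x,w')|\le\Lambda_j\min(|w-w'|,2\delta)\le2^{-j}\omega(|w-w'|).
\]

The set $K=\bigcap K_j$ has area at least $\frac12$. The limit $H=\lim H_j$ is bounded on $\{|x|<2\}\times K$ and holomorphic in $x$. It has modulus of continuity $C\omega$ in $w$, and $H(0,w)=w$. Moreover $H(x_j,\cdot)=H_j(x_j,\cdot)$ takes only finitely many values. Put
\[
E=\overline\Delta^{\,m-1}\times K,\qquad\psi_a(x)=(a_1,\dots,a_{m-1},H(x,a_m)).
\]
Then $E$ has positive measure and Lemma \ref{gates} applies. For $z=(x,xa)$ and $\zeta=(x',x'b)$ in $P_0(F)$, we have $|x||a-b|\le3\|z-\zeta\|$. By concavity, $|x|\,\omega(|a-b|)\le3\omega(\|z-\zeta\|)$. Together with Cauchy's estimate in $x$, this gives the asserted modulus of continuity of $\varphi$.
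\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Diederich and Forn\ae ss \cite{DF} constructed a smooth real curve in $\CC^2$ that is not pluripolar. Countable unions of pluripolar sets are pluripolar. So, passing to a subarc, we obtain a smooth compact arc $I\subset\CC$ and a smooth function $h$ on $I$ with nonpluripolar graph. Take a closed disc $J$ disjoint from $I$, put $h(w)=e^w$ on $J$, and let $K=I\cup J$. Define
\[
E=\{a\in\CC^m\colon a_1\in K,\ a_m=h(a_1),\ |a_i|\le1\text{ for }1<i<m\}.
\]
This set has dimension $2m-2$. It contains a product of nonpluripolar sets, so it is nonpluripolar. The functions $w,\bar w,e^w,e^{\bar w}$ are algebraically independent on $J$. Hence no nonzero polynomial in $a,\bar a$ vanishes on $E$, and $F$ is nonsparse.

The function $h$ is a limit of holomorphic polynomials in $C^1(K)$. Indeed, approximate $dh/dw$ by Mergelyan's theorem, integrate, and correct the constants on the two components by Runge's theorem. Now put $e_0=1$ and $e_j(x)=\prod_{i\le j}(1-x/x_i)$. Taking a rapidly convergent sequence of approximants, we can write $h=\sum_{j\ge0}q_j$ on $K$, with polynomials $q_j$ such that
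\[
\sum_j\|q_j\|_{C^1(K)}\max_{|x|\le2}|e_j(x)|<\infty.
\]
Extend each $q_j|_K$ to a function $\tilde q_j\in C^1(\CC)$, supported in a fixed disc and of comparable $C^1$ norm. Set
\[
H(x,w)=\sum_j(e_j(x)-1)\tilde q_j(w),\qquad
\varphi(z)=\big(z_1,\dots,z_{n-1},\,z_n+z_1H(z_1,z_2/z_1)\big),
\]
with $\varphi(z)=z$ when $z_1=0$.

The function $H$ is holomorphic in $x$, vanishes for $x=0$, and has compact support in $w$. Consequently the first derivatives of $z_1H(z_1,z_2/z_1)$ are $O(|z_1|)$, and $\varphi$ is a pencil over $S^{2n-1}$ of class $C^1$. Since $n\ge3$, the added term does not involve $z_n$. So $\varphi$ is a diffeomorphism onto its image.

For $a\in E$, the map $\varphi$ has the form \eqref{form} with
\[
\psi_a(x)=\Big(a_1,\dots,a_{m-1},\ \sum_ie_i(x)q_i(a_1)\Big).
\]
As $e_i(x_j)=0$ for $i\ge j$, Lemma \ref{gates} applies with $P_j(y)=y_m-\sum_{i<j}e_i(x_j)q_i(y_1)$.
\end{proof}

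\begin{thebibliography}{99}

\bibitem{BB} A. Brudnyi and Yu. Brudnyi, \emph{Remez type inequalities and Morrey--Campanato spaces on Ahlfors regular sets}, Contemp. Math. \textbf{445} (2007), 19--44.

\bibitem{Chirka} E. M. Chirka, \emph{Variations of Hartogs' theorem}, Proc. Steklov Inst. Math. \textbf{253} (2006), 212--220.

\bibitem{Cho} Y.-W. L. Cho, \emph{Localization of Forelli's theorem}, arXiv:2203.14770.

\bibitem{ChoSurvey} Y.-W. L. Cho, \emph{A survey on generalizations of Forelli's theorem and related pluripotential methods}, arXiv:2211.16874.

\bibitem{CK} Y.-W. L. Cho and K.-T. Kim, \emph{Functions holomorphic along a $C^1$ pencil of holomorphic discs}, J. Geom. Anal. \textbf{31} (2021); arXiv:2010.08969.

\bibitem{DF} K. Diederich and J. E. Forn\ae ss, \emph{A smooth curve in $\CC^2$ which is not a pluripolar set}, Duke Math. J. \textbf{49} (1982), 931--936.

\bibitem{Forelli} F. Forelli, \emph{Pluriharmonicity in terms of harmonic slices}, Math. Scand. \textbf{41} (1977), 358--364.

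\bibitem{FMN} B. L. Fridman, D. Ma and T. Neelon, \emph{Nonlinear convergence sets of divergent power series}, arXiv:1104.1778.

\bibitem{Iv} S. Ivashkovich, \emph{Banach analytic sets and a non-linear version of the Levi extension theorem}, arXiv:1203.1433.

\bibitem{JKS} J.-C. Joo, K.-T. Kim and G. Schmalz, \emph{A generalization of Forelli's theorem}, Math. Ann. \textbf{355} (2013), 1171--1176.

\bibitem{Lelong} P. Lelong, \emph{On a problem of M. A. Zorn}, Proc. Amer. Math. Soc. \textbf{2} (1951).

\bibitem{LM} N. Levenberg and R. E. Molzon, \emph{Convergence sets of a formal power series}, Math. Z. \textbf{197} (1988), 411--420.

\bibitem{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 193--217.

\bibitem{Mattila} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

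\bibitem{Ransford} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge Univ. Press, 1995.

\bibitem{Ree} R. Ree, \emph{On a problem of Max A. Zorn}, Bull. Amer. Math. Soc. \textbf{55} (1949), 575--576.

\bibitem{Sadullaev} A. Sadullaev, \emph{Holomorphic continuation of a formal series along analytic curves}, Complex Var. Elliptic Equ., doi:10.1080/17476933.2020.1818734.

\bibitem{Zorn} M. A. Zorn, \emph{Note on power series}, Bull. Amer. Math. Soc. \textbf{53} (1947), 791--792.

\end{thebibliography}

\end{document}
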